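\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conventions}{Notation and Conventions}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of Wood's separation theorem]{Belyi-extending maps and a short proof of Wood's separation of two dessins d'enfants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wood showed by computer that an invariant built from a Belyi-extending map separates two dessins d'enfants with the same valency lists, automorphism groups, monodromy groups, cartographic groups, and rational Nielsen classes. We prove her result by hand, including the exact orders of the separating groups. The proof evaluates the single word $(x^6y)^{12}$ on eight pairs of permutations of ten letters. The deepest fact about finite groups that it uses is the simplicity of the alternating groups.
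\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite{Esquisse} proposed to study $\GQ=\Gal(\Qbar/\Q)$ through its action on dessins d'enfants. A basic problem in this program is to tell from the combinatorics of two dessins that they lie in different orbits. Following a suggestion of Ellenberg \cite{Ell}, Wood \cite{Wood} attached a Galois-invariant group $M_\beta(\Gamma)$ to each dessin $\Gamma$ and each \emph{Belyi-extending} map $\beta$. Her main result shows that these groups carry new information. She found two dessins $\Delta$ and $\Omega$ on which five standard invariants agree, but for which $M_\xi(\Delta)$ and $M_\xi(\Omega)$ have different orders, where $\xi$ is the quotient of $\P^1$ by $S_3$. Her proof computes permutation groups of degrees $10$, $20$, and $60$ in Maple.

We give a short proof that needs no machine. Both dessins have monodromy group $A_{10}$. The group $M_\xi$ permutes six blocks of ten edges, and the cartographic group permutes two such blocks (Section~\ref{geom}). If a nontrivial element of one of these groups is supported on a single block, then the group contains a separate copy of $A_{10}$ on every block. In Section~\ref{comb} we find that the word $(x^6y)^{12}$ gives such an element in $M_\xi(\Omega)$ and in both cartographic groups. The remaining group $M_\xi(\Delta)$ is smaller because $\Delta$ has a threefold symmetry.

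The closest earlier work is that of Singh \cite{Singh}, who proves a general formula for $|M_\beta(\Gamma)|$ when $\Gamma$ has alternating or symmetric monodromy. Wood's two orders are instances of it; see \cite[Theorem~3.3, Corollary~3.5, and Example~3.6]{Singh}. The formula rests on the classification of subdirect products of nonabelian simple groups and on the determination of the automorphisms of $A_d$. To apply it to $\Delta$ and $\Omega$, one must also identify their monodromy groups and decide which permutations of $0,1,\infty$ preserve each dessin. Our argument is far less general, but it uses neither structure theorem, and it replaces the exclusion of symmetries by the evaluation of one word.

That shortcut is our contribution, and the surrounding ideas are known. The action of a composite covering on blocks is described in \cite{Wood}, \cite{Bond}, and \cite{Singh}. Spreading an element supported on one block by conjugation is a standard device for wreath products. Lemma~\ref{three} adapts the classical proof of Jordan's theorem on $3$-cycles \cite[Theorem~3.3A]{DM}. Wood herself points to symmetry as the source of her example. We prove all that we need of these ideas below.

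\section{Review of Background and Definitions}

\subsection{Dessins and Permutations}

We refer to \cite{LZ} for the standard material in this section. A dessin $\Gamma$ with $d$ edges corresponds to a \emph{Belyi pair} $(X,p)$, that is, a compact connected Riemann surface $X$ with a holomorphic map $p\colon X\to\P^1$ of degree $d$ that is unramified over $U=\P^1\setminus\{0,1,\infty\}$. The edges are the components of the preimage of the interval $(0,1)$.

\begin{conventions}
Paths and permutations are composed from right to left. The group $F_2=\pi_1(U,\frac12)$ is free on the counterclockwise loops $x$ and $y$ around $0$ and $1$, and $z=(xy)^{-1}$. These loops act on the edges of $\Gamma$ by permutations $x_\Gamma,y_\Gamma,z_\Gamma$. The pair $[x_\Gamma,y_\Gamma]$ determines $\Gamma$, and we drop the subscript when $\Gamma$ is understood. For $w\in F_2$, we write $w(a,b)$ for the result of substituting $a$ for $x$ and $b$ for $y$.
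\end{conventions}

\subsection{The Action of $\GQ$ and its Invariants}

Every Belyi pair is defined over $\Qbar$, and $\GQ$ acts on dessins through the coefficients of the defining equations. The following are constant on orbits.
\begin{itemize}
\item The \emph{valency list}, which consists of the cycle types of $x_\Gamma,y_\Gamma,z_\Gamma$.
\item The \emph{monodromy group} $M(\Gamma)=\langle x_\Gamma,y_\Gamma\rangle\le S_d$.
\item The \emph{automorphism group}, which is the centralizer of $M(\Gamma)$ in $S_d$.
\item The \emph{rational Nielsen class}, which is the set of tuples
$(M(\Gamma);[x_\Gamma^\lambda],[y_\Gamma^\lambda],[z_\Gamma^\lambda])$ for $\lambda\in\widehat{\Z}^\times$, up to isomorphism. Here the brackets denote conjugacy classes in $M(\Gamma)$.
\end{itemize}
The only invariance we use is that of $|M(\Gamma)|$. This number is the degree of the Galois closure of $\Qbar(X)/\Qbar(p)$, and conjugating coefficients does not change that degree.

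\section{The Invariants of Wood's Two Dessins}

\subsection{Belyi-extending Maps}

\begin{definition}
A nonconstant $\beta\in\Q(t)$ is \emph{Belyi-extending} if it is unramified over $U$ and maps $\{0,1,\infty\}$ into itself. If $\Gamma$ corresponds to $(X,p)$, then $\beta(\Gamma)$ is the dessin of $(X,\beta\circ p)$, and $M_\beta(\Gamma)=M(\beta(\Gamma))$.
\end{definition}

We repeat the basic observation of \cite{Ell} and \cite{Wood}, with their proof.

\begin{proposition}\label{inv}
For every $\GQ$-invariant $I$ and every Belyi-extending $\beta$, the function $\Gamma\mapsto I(\beta(\Gamma))$ is a $\GQ$-invariant. In particular, so is $|M_\beta(\Gamma)|$.
\end{proposition}

\begin{proof}
Each $\sigma\in\GQ$ fixes the coefficients of $\beta$, so $\beta(\sigma\Gamma)=\sigma\beta(\Gamma)$.
\end{proof}

We need two Belyi-extending maps,
$$
\alpha(t)=4t(1-t)\qquad\text{and}\qquad \xi(t)=\frac{27t^2(t-1)^2}{4(t^2-t+1)^3}.
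$$
Put $s(t)=1-t$ and $r(t)=1/(1-t)$. Then $\alpha$ is the quotient map by $\Sigma_\alpha=\langle s\rangle$, and $\xi$ is the quotient map by $\Sigma_\xi=\langle r,s\rangle\cong S_3$.

The group $M_\alpha(\Gamma)$ is the \emph{cartographic group} \cite{JS}. The dessin $\alpha(\Gamma)$ is $\Gamma$ with each edge bisected. Thus $M_\alpha(\Gamma)$ acts on two copies of the edge set of $\Gamma$, and it is generated by $(x_\Gamma,y_\Gamma)$ and the involution exchanging the copies. In particular,
\begin{equation}\label{cart}
M_\alpha(\Gamma)\le M(\Gamma)\wr C_2 .
\end{equation}

\subsection{Geometric Description of the Blocks}\label{geom}

For a dessin $\Gamma$ with permutations $x,y,z$, define subgroups of $M(\Gamma)^2$ and $M(\Gamma)^6$ by
\begin{align*}
K_\alpha(\Gamma)&=\bigl\{\bigl(w(x,y),\,w(y,x)\bigr) : w\in F_2\bigr\},\\
K_\xi(\Gamma)&=\bigl\{\bigl(w(x,y),\,w(y,z),\,w(z,x),\,w(y,x),\,w(z,y),\,w(x,z)\bigr) : w\in F_2\bigr\}.
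\end{align*}
Any two of $x,y,z$ generate $M(\Gamma)$, so both groups project onto every factor.

\begin{lemma}\label{blocks}
Let $\beta$ be $\alpha$ or $\xi$, and let $n=\deg\beta$. The edges of $\beta(\Gamma)$ form $n$ blocks, each a copy of the edge set of $\Gamma$, which $M_\beta(\Gamma)$ permutes transitively. The subgroup preserving every block is $K_\beta(\Gamma)$, and it has index $n$.
\end{lemma}

\begin{proof}
Fix a point $t_0$ of $V=\beta^{-1}(U)$, which is $U$ with finitely many points removed. The fiber of $\beta\circ p$ over $\beta(t_0)$ is the disjoint union of the blocks $p^{-1}(ht_0)$ for $h\in\Sigma_\beta$. They are permuted transitively because $V$ is connected.

If a loop at $\beta(t_0)$ lifts through $\beta$ to a path $\gamma$ starting at $t_0$, then its other lifts are the paths $h\gamma$. So it preserves one block if and only if it preserves them all, which happens exactly when $\gamma$ is closed. This gives the index. When $\gamma$ is closed, the loop acts on $p^{-1}(ht_0)$ by the monodromy of $p$ along $h\gamma$. Every class in $\pi_1(U,t_0)$ contains such a $\gamma$, since a loop can be moved off finitely many points.

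It remains to find how $\Sigma_\beta$ acts on $F_2$. The map $s$ fixes $\frac12$ and exchanges $x$ and $y$. The map $r$ preserves the lower half-plane and cyclically permutes the intervals $(0,1)$, $(1,\infty)$, $(-\infty,0)$. With that half-plane as base point, $x,y,z$ are the loops that leave it through these respective intervals and return through the cyclically preceding one. So $r$ acts by $x\mapsto y\mapsto z\mapsto x$. Hence, for suitable paths from the points $ht_0$ to $\frac12$, the maps $h=1,r,r^2,s,rs,r^2s$ send $(x,y)$ to the six pairs in the definition of $K_\xi$, in that order. Use these paths to identify the blocks with the edge set of $\Gamma$. If $\gamma$ represents $w$, its action on the blocks is then the tuple attached to $w$ in $K_\beta(\Gamma)$.
\end{proof}

\subsection{Combinatorial Determination of the Groups}\label{comb}

\begin{lemma}\label{three}
Let $G=\langle a,b\rangle\le S_d$ be transitive. Suppose that $b$ fixes a point $e$, and that some $3$-cycle in $G$ moves both $e$ and $a(e)$. Then $G\ge A_d$.
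\end{lemma}

\begin{proof}
Write $i\sim j$ if $i=j$ or some $3$-cycle in $G$ moves both. Two $3$-cycles whose supports meet generate the alternating group on the union of their supports, as one checks in $A_3$, $A_4$, and $A_5$. So if $i\sim j\sim k$ are distinct, then $(i~j~k)\in G$. In particular, $\sim$ is a $G$-invariant equivalence relation. Since $a(e)\sim e$ and $b(e)=e$, the class of $e$ is preserved by $G$, and so it contains every point. Thus $G$ contains every $3$-cycle.
\end{proof}

\begin{theorem}[Wood \cite{Wood}]\label{main}
Consider the dessins
\begin{align*}
\Delta&=[(1~2~3~4)(5~6~7)(8~9),\ (1~8~4~7)(2~3~10)(5~6)],\\
\Omega&=[(1~2~3~4)(5~6~7)(8~9),\ (1~3~8~9)(2~10)(4~5~6)].
\end{align*}
Their valency lists, automorphism groups, monodromy groups, cartographic groups, and rational Nielsen classes agree, while
\begin{align*}
|M_\xi(\Delta)|&=6\,(10!/2)^2=19752284160000,\\
|M_\xi(\Omega)|&=6\,(10!/2)^6=214066877211724763979841536000000000000.
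\end{align*}
Consequently $\Delta$ and $\Omega$ are not conjugate under $\GQ$.
\end{theorem}

\begin{proof}
\emph{The invariants of degree $10$.} Both pairs are transitive, and
$$
z_\Delta=(1~8~9)(2~7~5~4)(3~10),\qquad z_\Omega=(1~6~4)(2~9~3~10)(5~7).
$$
So $x,y,z$ have cycle type $(4,3,2,1)$ in both dessins. In particular, they are even and the valency lists agree.

The $3$-cycle $y_\Delta^4=(2~3~10)$ is a cycle of $y_\Delta$ through the fixed point $10$ of $x_\Delta$. The $3$-cycle $x_\Omega^4=(5~6~7)$ is a cycle of $x_\Omega$ through the fixed point $7$ of $y_\Omega$. By Lemma~\ref{three}, both monodromy groups are $A_{10}$, and therefore both automorphism groups are trivial.

A permutation of type $(4,3,2,1)$ commutes with a transposition, so all such permutations form one conjugacy class $C$ of $A_{10}$. Powers prime to $12$ preserve the type. Hence both rational Nielsen classes are $\{(A_{10};C,C,C)\}$.

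\smallskip
\emph{One word.} We compute $a^6b$ for eight pairs $(a,b)$. The factor $a^6$ is just the square of the $4$-cycle of $a$.
$$
\begin{array}{c|c|c|l|c}
 &(a,b)&a^6&a^6b&\text{order}\\ \hline
\Delta&(x,y)&(1~3)(2~4)&(1~8~2)(3~10~4~7)(5~6)&12\\
 &(y,x)&(1~4)(7~8)&(1~2~3)(5~6~8~9~7)&\mathbf{15}\\ \hline
\Omega&(x,y)&(1~3)(2~4)&(2~10~4~5~6)(3~8~9)&\mathbf{15}\\
 &(x,z)&(1~3)(2~4)&(1~6~2~9)(3~10~4)(5~7)&12\\
 &(y,x)&(1~8)(3~9)&(1~2~9)(3~4~8)(5~6~7)&3\\
 &(y,z)&(1~8)(3~9)&(1~6~4~8)(2~3~10)(5~7)&12\\
 &(z,x)&(2~3)(9~10)&(1~3~4)(5~6~7)(8~10~9)&3\\
 &(z,y)&(2~3)(9~10)&(1~2~9)(3~8~10)(4~5~6)&3
\end{array}
$$
Thus in each of $K_\alpha(\Delta)$, $K_\alpha(\Omega)$, and $K_\xi(\Omega)$, the word $w=(x^6y)^{12}$ gives an element that is nontrivial on exactly one block.

Let $K$ be one of these three groups. The elements of $K$ supported on that block form a nontrivial normal subgroup of $K$. Since $K$ induces the simple group $A_{10}$ on the block, they form a full copy of $A_{10}$. By Lemma~\ref{blocks}, conjugation in $M_\beta$ carries this copy to every other block. Therefore
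$$
K_\alpha(\Delta)=K_\alpha(\Omega)=A_{10}^2,\qquad K_\xi(\Omega)=A_{10}^6 .
$$
Lemma~\ref{blocks} now gives $|M_\xi(\Omega)|=6|A_{10}|^6$. It also shows that both cartographic groups have order $2|A_{10}|^2$, so by \eqref{cart} both are the permutation group $A_{10}\wr C_2$.

\smallskip
\emph{One symmetry.} Conjugation by $c=(1~7~2)(3~8~5)(6~10~9)$ sends
$$
x_\Delta\mapsto y_\Delta\mapsto z_\Delta\mapsto x_\Delta .
$$
So $K_\xi(\Delta)$ consists of the tuples
$$
(u,\ cuc^{-1},\ c^2uc^{-2},\ v,\ cvc^{-1},\ c^2vc^{-2}),\qquad (u,v)\in K_\alpha(\Delta)=A_{10}^2 .
$$
By Lemma~\ref{blocks}, $|M_\xi(\Delta)|=6|A_{10}|^2$. The last assertion follows from Proposition~\ref{inv}.
\end{proof}

\begin{remark}
The permutations listed for $z$ in \cite{Wood} are, in our convention, $(yx)^{-1}$, which is conjugate to $z$. Also, $\Delta$ is described there as having $S_3$ symmetry. The first two rows of the table show that $[x_\Delta,y_\Delta]$ and $[y_\Delta,x_\Delta]$ are not conjugate, so only the subgroup of order $3$ preserves $\Delta$. Neither point affects Wood's theorem.
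\end{remark}

\section{Questions for Further Research}

Suppose that $M(\Gamma)$ is a nonabelian simple group. The proof above shows that $K_\xi(\Gamma)=M(\Gamma)^6$ if and only if some word is nontrivial on exactly one of the six blocks. For $\Omega$, a power of the short word $x^6y$ suffices. It would be interesting to know for which families of dessins a power of some $x^iy^j$ always does, and how long the word must be in general.

\end{document}
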